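\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}_K}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\e}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Rational CM newforms and Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sch\"utt's finiteness theorem for CM newforms with
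rational coefficients, and of the classification behind it. One application of
Kummer theory replaces the prime-by-prime study of conductors and covers all
imaginary quadratic fields at once.
\end{abstract}

\section*{Introduction}

An elliptic curve over $\Q$ with complex multiplication (CM) gives a CM newform
of weight $2$ with rational coefficients. A singular K3 surface over $\Q$ gives
such a form of weight $3$, as Livn\'e showed in \cite{L}. In weight $2$ there is
one form up to twisting for each imaginary quadratic field of class number one.
With K3 surfaces in view, Sch\"utt extended this picture to all weights $k\geq2$
in \cite{S}. The aim of this note is a simpler proof of his main result:

\textbf{Theorem \ref{Thm:main}} (Sch\"utt)\\
{\sl Fix a weight $k\geq 2$. If the extended Riemann hypothesis (ERH) holds for
odd real Dirichlet characters, then the CM newforms of weight $k$ with rational
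coefficients fall into finitely many classes under twisting. No hypothesis is
needed if $k\leq 6$, or if $k=2^r+1$ or $k=3\cdot2^r+1$ with $r\in\N$.}

The main work in \cite{S} is to show that two such forms with the same weight and
CM field are twists of each other. There, each Hecke character is twisted to a
canonical one by adjusting its conductor one prime at a time. Inert, split and
ramified primes are treated separately, while the prime $2$ and the fields
$\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ are left to Sch\"utt's thesis. The canonical
characters are then compared by genus theory.

We consider instead the quotient of the two Hecke characters. It takes values in
the units of the CM field and commutes with complex conjugation. Hence it is the
Kummer character of a rational number. No conductor has to be computed, and no
prime or field is exceptional. The argument is modelled on the familiar
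description of the twists of an elliptic curve \cite[X.5]{Si1}. For odd class
number dividing $k-1$, its conclusion was stated without proof by Weston
\cite[\S2.2]{We}. For larger coefficient fields, see Martin \cite{M}.

The other input in \cite{S} consists of theorems on exponents of class groups,
quoted from Weinberger \cite{Wb}, Boyd--Kisilevsky \cite{BK} and Heath-Brown
\cite{HB}. We derive what is needed from standard estimates, with one exception:
in weight $6$ the unconditional statement rests on Heath-Brown's theorem on
exponent $5$, exactly as it does in \cite{S}.

Sections \ref{s:hecke} and \ref{s:results} fix the notation and state the
classification. Its proof occupies Sections \ref{s:def}--\ref{s:inj}. We deduce
Theorem \ref{Thm:main} in Sections \ref{s:erh} and \ref{s:uncond}.

\section{Newforms, Hecke characters and twists}
\label{s:hecke}

Throughout, $K\subset\C$ is an imaginary quadratic field of discriminant
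$-\Delta$, with quadratic character $\chi$ and norm $\NN$. We write $e_K$ for the
exponent of its class group and $G_K$ for $\mathrm{Gal}(\bar\Q/K)$, where
$\bar\Q\subset\C$. The unit group $\OO^*$ is the group $\mu_w$ of $w$-th roots of
unity, with $w\in\{2,4,6\}$.

Let $l\geq1$. A \emph{Hecke character} of $K$ modulo $\m$ of $\infty$-type $l$ is
a homomorphism $\psi$ from the fractional ideals prime to $\m$ to $\C^*$ such that
$\psi(\alpha\OO)=\alpha^l$ whenever $\alpha\equiv1 \bmod\m$ (multiplicatively).
We identify two Hecke characters if they agree at almost all primes. Each then has
a unique primitive representative, which we use to define
\[
f_\psi=\sum_{\ia\subseteq\OO,\ (\ia,\m)=1}\psi(\ia)\,q^{\NN(\ia)}
      =\sum_{n\geq1}a_nq^n .
\]
We call $\psi$ \emph{rational} if all $a_n$ lie in $\Q$.

\begin{Theorem}[Hecke, Shimura, Ribet; see {\cite[\S\S3, 4]{R}}]\label{Thm:Ribet}
The CM newforms of weight $l+1\geq 2$ are exactly the forms $f_\psi$, where $\psi$
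is a Hecke character of $\infty$-type $l$ of an imaginary quadratic field. The
field is determined by the form.
\end{Theorem}

For $\delta\in\Q^*$ choose $\beta\in\bar\Q$ with $\beta^w=\delta$. The $w$-th
power residue symbol
\[
\xi_\delta(\p)=\mathrm{Frob}_\p(\beta)/\beta\in\mu_w
\]
is defined at almost all primes $\p$ and is independent of the choice of $\beta$.
By Artin reciprocity it is a ray class character of $K$.

\begin{Definition}
The \emph{twists} of $\psi$ are the characters $\psi\xi_\delta$ with
$\delta\in\Q^*$. The twists of $f_\psi$ are the newforms $f_{\psi\xi_\delta}$.
\end{Definition}

If $w=2$, then $\xi_\delta=\phi\circ\NN$ for the Dirichlet character $\phi$ of
$\Q(\sqrt\delta)$, so these are the usual quadratic twists. If $w=4$ or $6$, they
are quartic or sextic twists. Such twists are also admitted in \cite[\S1]{S}; the
curves $y^2=x^3-\delta x$ and $y^2=x^3+\delta$ show that they have to be. Thus
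every twist in our sense is a twist in the sense of \cite{S}.

\section{Statement of the results}
\label{s:results}

\begin{Theorem}[Sch\"utt {\cite[Thm.~2.1]{S}}]\label{Thm:main}
Fix a weight $k\geq 2$. If ERH holds for odd real Dirichlet characters, then the
CM newforms of weight $k$ with rational coefficients fall into finitely many
classes under twisting. No hypothesis is needed if $k\leq6$, or if $k=2^r+1$ or
$k=3\cdot2^r+1$ with $r\in\N$.
\end{Theorem}

The theorem comes from a classification which is unconditional in every weight.
Let $\jj$ be the map which assigns to a Hecke character its field $K$.

\begin{Theorem}[Sch\"utt {\cite[Thm.~2.4]{S}}]\label{Thm:class}
For every $l\geq1$, the map $\jj$ induces a bijection
\[
\left\{\begin{matrix}\text{rational Hecke characters}\\
\text{of $\infty$-type $l$, modulo twists}\end{matrix}\right\}
\longrightarrow
\left\{\begin{matrix}\text{imaginary quadratic fields $K$}\\
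\text{such that $e_K\mid l$}\end{matrix}\right\}.
\]
\end{Theorem}

We prove in turn that this map is well-defined (Corollary \ref{Cor:exp}),
surjective (Proposition \ref{Prop:surj}) and injective (Proposition
\ref{Prop:inj}). Surjectivity is not needed for Theorem \ref{Thm:main}.

By Theorems \ref{Thm:Ribet} and \ref{Thm:class}, Theorem \ref{Thm:main} reduces
to bounding $\Delta$ for the fields with $e_K\mid k-1$.

\section{The well-definedness of $\jj$}
\label{s:def}

Everything rests on the following criterion.

\begin{Lemma}\label{Lem:rat}
A Hecke character $\psi$ of $K$ is rational if and only if there is an integer
$M\geq1$ such that
\begin{equation}\label{eq:rat}
\psi(\ia)\in K\quad\text{and}\quad\psi(\bar\ia)=\overline{\psi(\ia)}
\qquad\text{for all $\ia$ prime to $M$}.
\end{equation}
\end{Lemma}

\begin{proof}
Take $\psi$ primitive, of conductor $\m$ and $\infty$-type $l$. Let $n$ be the
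order of the ray class group modulo $\m$. For $\ia$ prime to $\m$ we have
$\ia^n=\alpha\OO$ with $\alpha\equiv1\bmod\m$. Therefore
\begin{equation}\label{eq:power}
\psi(\ia)^n=\alpha^l\ \text{ lies in $K$ and generates }\ \ia^{nl}.
\end{equation}

Suppose that $\psi$ is rational, and put $M=\Delta\,\NN(\m)$. It suffices to
check \eqref{eq:rat} for the prime ideals above each $p\nmid M$. If $p$ is inert,
then $\psi(p\OO)=a_{p^2}\in\Q$, as required. If $p\OO=\p\bar\p$ splits, then
$\psi(\p)$ and $\psi(\bar\p)$ are the two roots of
\[
T^2-a_pT+(a_p^2-a_{p^2})\in\Q[T].
\]
Since $\p^{nl}\neq\bar\p^{\,nl}$, \eqref{eq:power} shows that
$\psi(\p)^n\in K\setminus\Q$. So the field $\Q(\psi(\p))$ contains $K$ and has
degree at most $2$. It therefore equals $K$, and the second root $\psi(\bar\p)$
is $\overline{\psi(\p)}$.

Conversely, assume \eqref{eq:rat}. Every ray class modulo $\m$ contains an ideal
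prime to $M$, so all values of $\psi$ lie in $K$. The primitive Hecke characters
$\psi$ and $\ia\mapsto\overline{\psi(\bar\ia)}$ agree at almost all primes, so
they are equal. Hence each coefficient of $f_\psi$ is a real element of $K$.
\end{proof}

The next step is Serre's argument from \cite[Rem.~1.8]{L}, which is also used in
\cite[\S3]{S}.

\begin{Corollary}\label{Cor:exp}
Let $\psi$ be rational of $\infty$-type $l$, with $M$ as in \eqref{eq:rat}. Then
$\psi(\ia)\OO=\ia^l$ for all $\ia$ prime to $M$. In particular, $e_K\mid l$.
\end{Corollary}

\begin{proof}
By \eqref{eq:power}, the fractional ideals $\psi(\ia)\OO$ and $\ia^l$ have the
same $n$-th power, so they coincide. Every ideal class contains an ideal prime to
$M$.
\end{proof}

\section{The surjectivity of $\jj$}
\label{s:surj}

Here we follow the construction of \cite[\S4]{S} and check rationality with Lemma
\ref{Lem:rat}.

\begin{Proposition}\label{Prop:surj}
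If $e_K\mid l$, then $K$ has a rational Hecke character of $\infty$-type $l$.
\end{Proposition}

\begin{proof}
If $K$ has class number one, there is an elliptic curve $E/\Q$ with CM by $\OO$.
By Deuring's theorem \cite[II.10.5]{Si2}, $L(E,s)=L(\psi_E,s)$ for a Hecke
character $\psi_E$ of $\infty$-type $1$. Thus $\psi_E$ is rational and satisfies
\eqref{eq:rat}, and so does $\psi_E^l$.

Otherwise $w=2$ and $\Delta>8$. If $l$ is even, put $\m=\OO$ and $\rho=1$. If $l$
is odd, the class number is odd, so $\Delta$ is a prime $\equiv3\bmod4$ by genus
theory. Then put $\m=\sqrt{-\Delta}\,\OO$ and let $\rho$ be the Legendre symbol of
$\OO/\m=\F_\Delta$, which agrees with $\chi$ on $\Z$. In both cases
$\rho(\NN(\ia))=1$ for $\ia$ prime to $\m$, and
\[
\psi(\alpha\OO)=(\rho(\alpha)\alpha)^l
\]
is well-defined on principal ideals prime to $\m$. Write the class group as a
direct product of cyclic groups of orders $n_i$, generated by ideals $\ia_i$ prime
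to $\m$. Let $\ia_i^{n_i}=\alpha_i\OO$. Since $n_i\mid l$, we can extend $\psi$ to
a Hecke character by $\psi(\ia_i)=(\rho(\alpha_i)\alpha_i)^{l/n_i}$. Now
$\psi(\ia)$ lies in $K$ and generates $\ia^l$, so
\[
\psi(\ia)\overline{\psi(\ia)}=\NN(\ia)^l=\psi(\NN(\ia)\OO)=\psi(\ia)\psi(\bar\ia).
\]
This gives \eqref{eq:rat}.
\end{proof}

\section{The injectivity of $\jj$}
\label{s:inj}

\begin{Proposition}\label{Prop:inj}
Let $\psi$ and $\psi'$ be rational Hecke characters of $K$ of the same
$\infty$-type. Then $\psi'=\psi\xi_\delta$ for some $\delta\in\Q^*$.
\end{Proposition}

\begin{proof}
The quotient $\xi=\psi'/\psi$ is a ray class character. By Corollary
\ref{Cor:exp}, $\psi(\ia)$ and $\psi'(\ia)$ generate the same ideal, so $\xi$ takes
values in $\mu_w$. Class field theory lets us view $\xi$ as a continuous character
$G_K\to\mu_w$ with $\xi(\mathrm{Frob}_\p)=\xi(\p)$ for almost all $\p$. Since
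$\mu_w\subset K$, Kummer theory provides $\beta\in\bar\Q^*$ such that
\begin{equation}\label{eq:kummer}
\sigma(\beta)=\xi(\sigma)\,\beta\qquad\text{for all }\sigma\in G_K.
\end{equation}

We claim that $\beta$ can be chosen real. Let $c$ denote complex conjugation. Then
$c\,\mathrm{Frob}_\p\,c$ is a Frobenius element at $\bar\p$, and
$\xi(\bar\p)=\overline{\xi(\p)}$ for almost all $\p$ by Lemma \ref{Lem:rat}. As
Frobenius elements are dense, $\xi(c\sigma c)=\overline{\xi(\sigma)}$ for all
$\sigma\in G_K$. Hence
\[
\sigma(\bar\beta)=c\bigl((c\sigma c)(\beta)\bigr)
=c\bigl(\overline{\xi(\sigma)}\,\beta\bigr)=\xi(\sigma)\,\bar\beta .
\]
So the real numbers $\beta+\bar\beta$ and $\sqrt{-\Delta}\,(\beta-\bar\beta)$ both
satisfy \eqref{eq:kummer}. They are not both zero, which proves the claim.

For real $\beta$, the number $\delta=\beta^w$ is fixed by $G_K$ and by $c$. Thus
$\delta\in\Q^*$, and \eqref{eq:kummer} says that $\xi=\xi_\delta$.
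\end{proof}

This completes the proof of Theorem \ref{Thm:class}.

\section{Finiteness under ERH}
\label{s:erh}

The conditional part of Theorem \ref{Thm:main} follows from the next proposition.
The argument is that of Boyd--Kisilevsky \cite{BK} and Weinberger \cite{Wb}. It
uses the prime number theorem for $\chi$ \cite[Thm.~5.15]{IK}: if $L(s,\chi)$
satisfies the Riemann hypothesis, then
\begin{equation}\label{eq:pnt}
\sum_{n\leq x}\chi(n)\Lambda(n)\ll\sqrt x\,\log^2(\Delta x)\qquad(x\geq2),
\end{equation}
with an absolute implied constant.

\begin{Proposition}\label{Prop:erh}
Assume ERH for odd real Dirichlet characters. For each $l\geq1$, only finitely
many $K$ satisfy $e_K\mid l$.
\end{Proposition}

\begin{proof}
Let $e_K\mid l$. If $p\OO=\p\bar\p$ splits, then $\p^l$ has a generator in
$\OO\setminus\Z$, and taking norms gives $p^l\geq\Delta/4$. So no prime up to
$x=(\Delta/5)^{1/l}$ splits. We may assume $x\geq2$. Allowing for ramified primes
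and higher prime powers, we obtain
\[
\sum_{n\leq x}\chi(n)\Lambda(n)=-\sum_{p\leq x}\log p+O(\log\Delta+\sqrt x).
\]
Chebyshev's bound $\sum_{p\leq x}\log p\gg x$ and \eqref{eq:pnt} now give
$\sqrt x\ll\log^2\Delta$. This bounds $\Delta$ in terms of $l$.
\end{proof}

\begin{Remark}
Any common zero-free half-plane $\mathrm{Re}\,s>\theta$ with $\theta<1$ would
serve as well, since the explicit formula then gives \eqref{eq:pnt} with
$x^\theta$ in place of $\sqrt x$. The value $\theta=7/8$ has been announced in the
preprint \cite{O}. Granting that result, Theorem \ref{Thm:main} holds
unconditionally in all weights. We have not checked \cite{O} and make no use of
it.
\end{Remark}

\section{The unconditional weights}
\label{s:uncond}

For each unconditional weight $k\neq6$ in Theorem \ref{Thm:main}, the number $k-1$
divides $3\cdot2^r$ for some $r$. These weights are all covered by the following
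result.

\begin{Proposition}[Heath-Brown {\cite[Thm.~2]{HB}}]\label{Prop:three}
For each $r\geq0$, only finitely many $K$ satisfy $e_K\mid3\cdot2^r$.
\end{Proposition}

This can be deduced from the bounds for $3$-torsion in class groups due to Pierce
\cite{P} and Helfgott--Venkatesh \cite{HV}. We avoid those bounds by counting
ideals of small norm in two ways. The lower bound is the method of
Vinogradov--Linnik \cite{VL}. The upper bound starts from a norm equation like the
one in \cite{P,HV} and applies the theorem of Bombieri--Pila, which was used for
$2$-torsion in \cite{B+}. We need three standard estimates, valid for every
$\e>0$.

\begin{itemize}
\item \emph{Siegel} \cite[Ch.~21]{D}: $L(1,\chi)\gg_\e\Delta^{-\e}$.
\item \emph{Burgess} \cite{Bu}: for each integer $\nu\geq1$, the sum of $\chi$ over
an interval of length $t\geq1$ is
$O_{\nu,\e}\bigl(t^{1-1/\nu}\Delta^{(\nu+1)/(4\nu^2)+\e}\bigr)$. (Burgess assumes a
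cube-free modulus. If $8\mid\Delta$, split the sum into residue classes modulo $8$
and apply his bound modulo $\Delta/8$.)
\item \emph{Bombieri--Pila} \cite[Thm.~5]{BP}: an absolutely irreducible plane
cubic has $O_\e(B^{1/3+\e})$ integral points in a square of side $B\geq1$,
uniformly in the curve.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Prop:three}]
Let $e_K\mid3\cdot2^r$. Put $X=\Delta^{4/15}$, and let $R$ be the number of
non-zero ideals of $\OO$ of norm at most $X$. We show that, for large $\Delta$,
\begin{equation}\label{eq:R}
\Delta^{4/15-\e}\ll R\ll\Delta^{1/4+3\e},
\end{equation}
with constants depending only on $r$ and $\e$. Since $4/15>1/4$, this bounds
$\Delta$.

\emph{Lower bound.} Put $S(t)=\sum_{d\leq t}\chi(d)$ and $D=\Delta^{0.26}$.
Burgess's bound with $\nu=26$ gives an absolute $\kappa\in(0,1)$ such that
$S(t)\ll t^{1-\kappa}$ for all $t\geq D$. Partial summation yields
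$\sum_{d>D}\chi(d)/d\ll D^{-\kappa}$. There are $\sum_{d\mid n}\chi(d)$ ideals of
norm $n$, so
\[
R=\sum_{d\leq D}\chi(d)\Bigl\lfloor\frac Xd\Bigr\rfloor
 +\sum_{m\leq X/D}\bigl(S(X/m)-S(D)\bigr)
 =XL(1,\chi)+O(D+XD^{-\kappa}).
\]
The error term is smaller than $X$ by a fixed power of $\Delta$. Siegel's theorem
therefore gives the first inequality in \eqref{eq:R}.

\emph{Upper bound.} Let $\ia$ be an ideal of norm $n\leq X$. The class of $\ia^3$
has order dividing $2^r$. By genus theory the class group has $2$-rank less than
the number $\omega(\Delta)$ of prime factors of $\Delta$. Hence there are at most
$2^{r\omega(\Delta)}\ll\Delta^\e$ such classes. Moreover, each $n\leq X$ is the norm
of $O(\Delta^\e)$ ideals. So it suffices to fix the class of $\ia^3$ and show that
only $O(\Delta^{1/4+\e})$ values of $n$ occur.

Let $Q=au^2+buv+cv^2$ be the reduced form of discriminant $-\Delta$ belonging to
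this class, so that $1\leq a\leq\sqrt\Delta$. Then $n^3=Q(u,v)$ for some
$u,v\in\Z$, that is,
\begin{equation}\label{eq:norm}
4an^3=(2au+bv)^2+\Delta v^2 .
\end{equation}
If $v=0$, then $an$ is a square, which leaves at most $\sqrt X\leq\Delta^{1/4}$
values of $n$. If $v\neq0$, then \eqref{eq:norm} and $n^3\leq\Delta^{4/5}$ give
\[
|v|\leq2\Delta^{3/20},\qquad a\geq\tfrac14\Delta^{1/5},\qquad
\Bigl|u+\frac{bv}{2a}\Bigr|\leq\Bigl(\frac{n^3}a\Bigr)^{1/2}\leq2\Delta^{3/10}.
\]
For fixed $v$, the points $(u,n)$ thus lie in a square of side $4\Delta^{3/10}$.
They also lie on the cubic $n^3=Q(u,v)$, which is absolutely irreducible because a
quadratic polynomial is not a cube in $\C(u)$. By Bombieri--Pila there are
$O(\Delta^{1/10+\e})$ of them. Summing over $v$ gives $O(\Delta^{1/4+\e})$ values
of $n$, as required.
\end{proof}

There remains weight $6$, where $e_K=1$ or $5$. Proposition \ref{Prop:three} covers
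$e_K=1$. For $e_K=5$ we quote the same published result as \cite{S}.

\begin{Theorem}[Heath-Brown {\cite[Thm.~1]{HB}}]\label{Thm:HB}
Only finitely many imaginary quadratic fields have a class group of exponent $5$.
\end{Theorem}

Together with Theorems \ref{Thm:Ribet} and \ref{Thm:class}, Propositions
\ref{Prop:erh} and \ref{Prop:three} and Theorem \ref{Thm:HB} prove Theorem
\ref{Thm:main}. \qed

\begin{Remark}
By Theorem \ref{Thm:class}, finiteness in weight $6$ conversely implies Theorem
\ref{Thm:HB}. Any proof of Theorem \ref{Thm:main} must therefore quote or reprove
that result. We have no simplification of Heath-Brown's proof to offer.
\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{B+} M.~Bhargava, A.~Shankar, T.~Taniguchi, F.~Thorne, J.~Tsimerman,
Y.~Zhao: \emph{Bounds on 2-torsion in class groups of number fields and integral
points on elliptic curves}, J. Amer. Math. Soc. 33 (2020), 1087--1100.

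\bibitem{BP} E.~Bombieri, J.~Pila: \emph{The number of integral points on arcs and
ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BK} D.~W.~Boyd, H.~Kisilevsky: \emph{On the exponent of the ideal class
groups of complex quadratic fields}, Proc. Amer. Math. Soc. 31 (1972), 433--436.

\bibitem{Bu} D.~A.~Burgess: \emph{On character sums and $L$-series. II}, Proc.
London Math. Soc. (3) 13 (1963), 524--536.

\bibitem{D} H.~Davenport: \emph{Multiplicative Number Theory}, 3rd ed., Springer
(2000).

\bibitem{HB} D.~R.~Heath-Brown: \emph{Imaginary quadratic fields with class group
exponent 5}, Forum Math. 20 (2008), 275--283.

\bibitem{HV} H.~A.~Helfgott, A.~Venkatesh: \emph{Integral points on elliptic curves
and 3-torsion in class groups}, J. Amer. Math. Soc. 19 (2006), 527--550.

\bibitem{IK} H.~Iwaniec, E.~Kowalski: \emph{Analytic Number Theory}, Amer. Math.
Soc. (2004).

\bibitem{L} R.~Livn\'e: \emph{Motivic orthogonal two-dimensional representations of
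$\mathrm{Gal}(\bar\Q/\Q)$}, Israel J. Math. 92 (1995), 149--156.

\bibitem{M} K.~Martin: \emph{Rationality fields of CM modular forms}, preprint
(2025), arXiv:2509.24119.

\bibitem{O} OpenAI: \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane
$\Re s>7/8$}, preprint (30 September 2026), \texttt{github.com/openai/math}.

\bibitem{P} L.~B.~Pierce: \emph{A bound for the 3-part of class numbers of quadratic
fields by means of the square sieve}, Forum Math. 18 (2006), 677--698.

\bibitem{R} K.~Ribet: \emph{Galois representations attached to eigenforms with
Nebentypus}, in: Modular Functions of One Variable V, Lect. Notes in Math. 601,
Springer (1977), 17--52.

\bibitem{S} M.~Sch\"utt: \emph{CM newforms with rational coefficients}, Ramanujan J.
19 (2009), 187--205; arXiv:math/0511228.

\bibitem{Si1} J.~H.~Silverman: \emph{The Arithmetic of Elliptic Curves}, Springer
(1986).

\bibitem{Si2} J.~H.~Silverman: \emph{Advanced Topics in the Arithmetic of Elliptic
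Curves}, Springer (1994).

\bibitem{VL} A.~I.~Vinogradov, Yu.~V.~Linnik: \emph{Hyperelliptic curves and the
least prime quadratic residue}, Dokl. Akad. Nauk SSSR 168 (1966), 259--261.

\bibitem{Wb} P.~J.~Weinberger: \emph{Exponents of the class groups of complex
quadratic fields}, Acta Arith. 22 (1973), 117--124.

\bibitem{We} T.~Weston: \emph{Power residues of Fourier coefficients of modular
forms}, Canad. J. Math. 57 (2005), 1102--1120; arXiv:math/0309475.

\end{thebibliography}

\end{document}
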